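\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Toric Richardson varieties by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Kim and Sherman-Bennett showed that a closed Richardson variety for $\GL_n$ is toric exactly when its open stratum is a torus, and characterized the Bruhat intervals for which this happens. We give a short proof of these results, based on a factorization of unipotent matrices and on Gaussian elimination. It needs no cluster structures, Deodhar decompositions, $R$-polynomials, total positivity or resolutions of singularities.
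\end{abstract}

\maketitle

\section{Introduction}

The Schubert and opposite Schubert decompositions of the flag variety $\Fl(n)$ have a common refinement, whose pieces are indexed by the Bruhat intervals of $S_n$. The piece indexed by $[v,w]$ is the \emph{open Richardson variety} $R_{v,w}$, and its closure $\oR_{v,w}$ is the \emph{closed Richardson variety}. We call $\oR_{v,w}$ \emph{toric} if some algebraic torus acts on it with an open orbit. This torus need not act on $\Fl(n)$, and it can be much larger than the diagonal torus $T$.

We give new proofs of the following theorems of E.~Gorsky, Kim and Sherman-Bennett.

\begin{theorem}[{\cite[Theorem 1.1]{GKSB}}]\label{thm:extend}
Let $R_{v,w}\cong\TT$ be an isomorphism of varieties, where $\TT$ is an algebraic torus. Then translation on $R_{v,w}$ is the restriction of an action of $\TT$ on $\oR_{v,w}$. In particular, $\oR_{v,w}$ is toric.
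\end{theorem}

The converse holds as well, and both conditions can be read from the poset $[v,w]$. Write $\Int[v,w]$ for the set of subintervals of $[v,w]$ together with $\emptyset$, ordered by inclusion. A \emph{2-crown} is an interval isomorphic to the Bruhat order on $S_3$.

\begin{theorem}[{\cite[Theorem 1.2]{GKSB}}]\label{thm:classify}
For $v\le w$ in $S_n$, each of these statements implies the others:
\begin{enumerate}[(a)]
\item $R_{v,w}$ is isomorphic to a torus;
\item $\oR_{v,w}$ is toric;
\item no subinterval of $[v,w]$ is a 2-crown;
\item $[v,w]$ is a lattice;
\item $\Int[v,w]$ is a lattice.
\end{enumerate}
\end{theorem}

We prove the single cycle (a) $\Rightarrow$ (b) $\Rightarrow$ (d) $\Rightarrow$ (e) $\Rightarrow$ (c) $\Rightarrow$ (a). The implication (b) $\Rightarrow$ (d) is due to Can and Saha \cite{CS}, and \cite{GKSB} attributes (c) $\Rightarrow$ (d) to unpublished work of Dyer. We assume neither. The description of the moment polytope then follows in a few lines.

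\begin{theorem}[{\cite[Theorem 1.3]{GKSB}}]\label{thm:polytope}
Under these conditions, the $\TT$-orbits in $\oR_{v,w}$ are the varieties $R_{x,y}$ with $v\le x\le y\le w$. Consequently $\Int[v,w]$ is the face lattice of the moment polytope, with $[x,y]$ corresponding to a face of dimension $\ell(y)-\ell(x)$.
\end{theorem}

In \cite{GKSB}, Theorem~\ref{thm:extend} is deduced from (a) $\Leftrightarrow$ (c). That equivalence is proved with the Deodhar decomposition \cite{Deodhar}, the cluster structure on $R_{v,w}$, and a theorem of Brenti on $R$-polynomials \cite{Brenti}. The argument also uses total positivity and flag matroids to find the nonzero flag minors, and the Marsh--Rietsch parametrization to normalize them. Martinez and Tyler \cite{MT} later replaced the cluster-theoretic step by a further study of Deodhar strata. Bossinger, M.~Gorsky and Simental \cite{BGS} proved both main theorems in all finite types. They derive them from a stronger result, which extends the action of the cluster dilation group to brick varieties and to every closed Richardson variety.

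Two observations let us do without these tools. The first concerns Theorem~\ref{thm:extend}, where we keep the plan of \cite{GKSB}: embed $R_{v,u}\times R_{u,w}$ as an open subset of $R_{v,w}$, and use the fact that a torus has no smaller open torus. In \cite{GKSB} the classification is needed to know that both factors \emph{are} tori. It is enough that they \emph{contain} open tori, and this is always true. Thus Theorem~\ref{thm:extend} requires no classification.

The second gives a direct proof of (c) $\Rightarrow$ (a). We put a flag in echelon form and follow its pivots while the order of the rows is reversed, one transposition at a time. The pivots trace a path from $v$ to $w$. If there are no 2-crowns, the first step $v\to u$ is a cover relation which is the same for every flag, and this yields $R_{v,w}\cong\C^\times\times R_{u,w}$.

Most of the auxiliary lemmas are known. We credit them where they appear and include their proofs. The proofs of Theorems~\ref{thm:extend} and~\ref{thm:classify} quote only basic facts on Schubert cells, Bruhat order and algebraic groups.

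Section~\ref{sec:background} collects the background, and Section~\ref{sec:toric} proves Theorems~\ref{thm:extend} and~\ref{thm:classify}. The remaining sections are complements. Section~\ref{sec:polytope} treats the moment polytope, Section~\ref{sec:types} gives the changes needed in other Lie types, and Section~\ref{sec:examples} works out two examples.

\section{Background}\label{sec:background}

All varieties are complex. We regard $u\in S_n$ as the word $u(1)\cdots u(n)$ in the letters $[n]=\{1,\dots,n\}$, and put $u[k]=\{u(1),\dots,u(k)\}$.

\subsection{Tori}

By a torus we mean $(\C^\times)^d$ with $d\ge0$, or a variety isomorphic to it. A nowhere vanishing regular function on $(\C^\times)^d$ is a scalar multiple of a character. The next lemma is a variant of \cite[Lemma 2.1]{GKSB}.

\begin{lemma}\label{lem:onto}
A dominant morphism between tori is surjective.
\end{lemma}

\begin{proof}
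Its coordinates vanish nowhere, so it is a homomorphism followed by a translation. The image of a homomorphism of algebraic groups is closed.
\end{proof}

We also recall a standard property of affine toric varieties, which does not require normality.

\begin{lemma}\label{lem:intersect}
Let a torus act with a dense orbit on an affine variety $Y$. If $Z_1,Z_2\subset Y$ are stable, closed and irreducible, then $Z_1\cap Z_2$ is irreducible.
\end{lemma}

\begin{proof}
A weight vector in $\C[Y]$ is determined by its value at one point of the dense orbit, so the weight spaces have dimension at most one. The prime ideals $P_1,P_2$ of $Z_1,Z_2$ are sums of weight spaces. Hence a weight vector lies outside $P_1+P_2$ exactly when it lies outside both $P_1$ and $P_2$. Such vectors include $1$ and are closed under products. Comparing leading terms for a lexicographic order on the weights shows that $P_1+P_2$ is prime.
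\end{proof}

\subsection{Richardson varieties and pivots}

Let $B,B_-\subset\GL_n$ be the upper and lower triangular subgroups, with unipotent radicals $N,N_-$, and let $T=B\cap B_-$. In $\Fl(n)=\GL_n/B$ put
\[
X^w=BwB/B,\qquad X_v=B_-vB/B,\qquad R_{v,w}=X_v\cap X^w.
\]
We use the following standard facts, see \cite{Richardson,Speyer}.
\begin{enumerate}[(R1)]
\item $R_{v,w}$ is nonempty exactly when $v\le w$. It is then irreducible of dimension $\ell(w)-\ell(v)$.
\item $\oR_{v,w}$ is the disjoint union of the $R_{x,y}$ with $v\le x\le y\le w$.
\item The $T$-fixed flags are the points $uB$, and $R_{u,u}=\{uB\}$. A flag $F$ lies in $R_{x,y}$ exactly when $\diag(s,s^2,\dots,s^n)F$ tends to $xB$ as $s\to0$ and to $yB$ as $s\to\infty$.
\end{enumerate}

For a flag $F=(F_1\subset\dots\subset F_n)$ and a $k$-subset $I\subset[n]$, let $\Delta_I(F)$ be the corresponding Pl\"ucker coordinate of $F_k$. The flag variety is covered by the affine charts
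\[
U_u=uN_-B/B=\{F:\Delta_{u[k]}(F)\ne0\text{ for all }k\},\qquad u\in S_n.
\]

Let $\prec$ be a total order on $[n]$. The \emph{pivot} of a nonzero vector in $\C^n$ is the $\prec$-first index at which it has a nonzero coordinate. By Gaussian elimination, every flag $F$ has an \emph{echelon basis}: an ordered basis with distinct pivots $u(1),\dots,u(n)$, whose first $k$ vectors span $F_k$ for each $k$. Since $u[k]$ is the set of pivots of all nonzero vectors of $F_k$, the permutation $u=u_\prec(F)$ does not depend on the basis. The flag $F$ lies in $R_{v,w}$ exactly when the usual order gives $u=v$ and the reversed order gives $u=w$.

In an echelon basis each minor $\Delta_{u[k]}$ is triangular with nonzero diagonal, after reordering rows and columns. Therefore
\begin{equation}\label{eq:pivot-chart}
F\in U_{u_\prec(F)}.
\end{equation}
If $\Delta_I(F)\ne0$ and $\prec$ lists the $k$ elements of $I$ first, then every nonzero vector of $F_k$ has its pivot in $I$, so $u[k]=I$. Hence
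\begin{equation}\label{eq:minor-charts}
\{F:\Delta_I(F)\ne0\}=\bigcup_{u\,:\,u[k]=I}U_u.
\end{equation}

\subsection{A product decomposition}

The following lemma goes back to Kazhdan and Lusztig \cite[Lemma A.4]{KL}, and the two-sided form is due to Knutson, Woo and Yong \cite{KWY}. It takes the place of the splicing map of \cite{GKSS} used in \cite{GKSB}.

\begin{lemma}\label{lem:product}
For all $u,v,w\in S_n$ we have $R_{v,w}\cap U_u\cong R_{v,u}\times R_{u,w}$. In particular, $R_{v,w}$ meets $U_u$ exactly when $v\le u\le w$.
\end{lemma}

\begin{proof}
Put $H=uN_-u^{-1}$, $H_+=H\cap N$ and $H_-=H\cap N_-$. The map $h\mapsto huB$ identifies $H$, $H_+$, $H_-$ with $U_u$, $X^u$, $X_u$ respectively. As a variety, $H$ is the product of its root subgroups in any order \cite[8.2.1]{Springer}. So each $h\in H$ has unique factorizations
\[
h=a_-a_+=b_+b_-,\qquad a_\pm,b_\pm\in H_\pm,
\]
and the factors are regular functions of $h$. The map $h\mapsto(a_+,b_-)$ is an isomorphism $H\to H_+\times H_-$: given any pair $(a_+,b_-)$, we recover $a_-$ and $b_+$ from the factorization $a_+b_-^{-1}=a_-^{-1}b_+$.

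Since $X_v$ is $N_-$-stable, $huB\in X_v$ exactly when $a_+uB\in X_v\cap X^u$. Since $X^w$ is $N$-stable, $huB\in X^w$ exactly when $b_-uB\in X_u\cap X^w$.
\end{proof}

The next fact is contained in \cite{Deodhar}. That it follows by iterating a product decomposition was observed in \cite{GKSS}.

\begin{corollary}\label{cor:open-torus}
If $v\le w$, then $R_{v,w}$ has a dense open subset which is a torus. If $w$ covers $v$, then $R_{v,w}\cong\C^\times$.
\end{corollary}

\begin{proof}
If $v=w$, then $R_{v,w}$ is a point. If $w$ covers $v$, it is an irreducible curve on which $T$ acts without fixed points. It is therefore a single orbit, isomorphic to $\C^\times$. Otherwise choose $v<u<w$, and apply Lemma~\ref{lem:product} and induction on $\ell(w)-\ell(v)$.
\end{proof}

\subsection{Paths in Bruhat intervals}

Suppose that $a<b$, that the letter $a$ stands to the left of $b$ in $x$, and that $y$ is obtained by exchanging these two letters. We then say that $x\to y$ is an \emph{edge} with \emph{label} $(a,b)$. In this situation $x<y$ and $\ell(y)-\ell(x)=1+2m$, where $m$ counts the letters $c$ which satisfy $a<c<b$ and stand between $a$ and $b$. The edge is \emph{long} if $m>0$, and is a cover relation otherwise. A directed path is \emph{increasing} if its labels increase strictly in lexicographic order.

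We need two facts about edges. The first is the type $A$ case of a result of Dyer \cite[Proposition 3.3]{Dyer91}.

\begin{lemma}\label{lem:long}
An interval which contains both ends of a long edge contains a 2-crown.
\end{lemma}

\begin{proof}
Choose a long edge $x\to y$ in the interval with $\ell(y)-\ell(x)$ minimal, and let $a<c<b$ be as above. Rearranging these three letters in $x$ gives six permutations, and the eight cover relations of $S_3$ give edges among them. Each of these edges lies on a three-step path from $x$ to $y$, so by minimality none is long. Thus $\ell(y)-\ell(x)=3$, the letter $c$ is unique, and the six permutations are ordered like $S_3$.

It remains to see that every $z\in[x,y]$ is one of the six. Let $p<q$ be the positions of $a,b$ in $x$. The numbers $|z[i]\cap[j]|$ lie between the corresponding numbers for $y$ and $x$ \cite[Theorem 2.1.5]{BB}, and the latter agree unless $p\le i<q$ and $a\le j<b$. Taking differences in $i$ and $j$, we see that the graphs of $z$ and $x$ agree outside the rectangle $[p,q]\times[a,b]$. The graph of $x$ has only three points in this rectangle, so $z$ is a rearrangement of $a,c,b$ in $x$.
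\end{proof}

The second is part of Edelman's proof that Bruhat order on $S_n$ is lexicographically shellable \cite{Edelman}.

\begin{lemma}\label{lem:first-step}
Let $v<w$. All increasing paths from $v$ to $w$ without long edges begin with the same edge.
\end{lemma}

\begin{proof}
The labels of such a path begin with $(a,b_1),\dots,(a,b_r)$, where $b_1<\dots<b_r$, and all later labels involve only letters greater than $a$. So the letters less than $a$ never move, while $a$ passes through positions $p_0<p_1<\dots<p_r$ and then stays fixed. Here $v(p_i)=b_i$ for $i\ge1$. Thus $a$ is the least letter whose positions in $v$ and $w$ differ, and these positions are $p_0$ and $p_r$.

We claim that $b_1$ is the least letter greater than $a$ among $v(p_0+1),\dots,v(p_r)$. If not, then $a<v(p)<b_1$ for some $p$ and $i$ with $p_{i-1}<p<p_i$. The letter $v(p)$ does not move during the first $r$ steps, so it makes the $i$th edge long, a contradiction. Hence $v$ and $w$ determine $(a,b_1)$.
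\end{proof}

\section{Characterizing toric Richardson varieties}\label{sec:toric}

\subsection{On extending the torus action}

This subsection uses only Lemma~\ref{lem:onto}, Lemma~\ref{lem:product}, Corollary~\ref{cor:open-torus} and \eqref{eq:minor-charts}.

\begin{proposition}\label{prop:charts}
If $R_{v,w}$ is a torus, then it is contained in every chart $U_u$ that it meets.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:open-torus}, the nonempty variety $R_{v,w}\cap U_u\cong R_{v,u}\times R_{u,w}$ contains an open torus. The inclusion of this torus in $R_{v,w}$ is dominant, hence surjective by Lemma~\ref{lem:onto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Identify $R_{v,w}$ with $\TT$. By Proposition~\ref{prop:charts} and \eqref{eq:minor-charts}, each $\Delta_I$ vanishes either everywhere or nowhere on $\TT$, and $\Delta_{v[k]}$ vanishes nowhere. So for $|I|=k$ we can write
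\[
\Delta_I/\Delta_{v[k]}=c_I\chi_I,
\]
where $\chi_I$ is a character of $\TT$ and $c_I$ is a scalar, possibly zero. Let $\TT$ act on $\prod_{k=1}^{n-1}\PP(\Lambda^k\C^n)$ by scaling the $I$th coordinate by $\chi_I$. The Pl\"ucker embedding sends $t\in R_{v,w}$ to $t\cdot c$, where $c$ is the point with coordinates $c_I$. Thus $R_{v,w}$ is an orbit, on which $\TT$ acts by translation. Since $\Fl(n)$ is closed in the product, $\oR_{v,w}$ is the closure of this orbit, and is therefore $\TT$-stable.
\end{proof}

\subsection{On intervals without 2-crowns}

We attach an increasing path to each flag. The construction is a relative of Deodhar's decomposition \cite{Deodhar}, and these are the paths counted in Dyer's formula for $R$-polynomials \cite{Dyer93}. We need only that the path exists.

\begin{lemma}\label{lem:path}
For every $F\in R_{v,w}$ there is an increasing path $v=u_0\to\dots\to u_m=w$ with $F\in U_{u_i}$ for all $i$.
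\end{lemma}

\begin{proof}
Suppose that $a<b$ and that $a$ immediately precedes $b$ in an order $\prec$. Let $\prec'$ be the order in which they are exchanged. We claim that either $u_{\prec'}(F)=u_\prec(F)$, or $u_\prec(F)\to u_{\prec'}(F)$ is an edge with label $(a,b)$.

Take an echelon basis for $\prec$, and let $f,g$ be its vectors with pivots $a,b$. On passing to $\prec'$ only $f$ can change its pivot, and it does so only if its coordinate $f_b$ is nonzero. If $g$ precedes $f$ in the basis, we can arrange $f_b=0$ by subtracting a multiple of $g$. The remaining case is that $f$ precedes $g$ and $f_b\ne0$. Then $f$ has $\prec'$-pivot $b$, and we replace $g$ by $g-(g_b/f_b)f$, which has $\prec'$-pivot $a$. This proves the claim.

Now turn the usual order into the reversed one by moving $1$ past $2,\dots,n$, then $2$ past $3,\dots,n$, and so on. The pairs $(a,b)$ are exchanged in lexicographic order. After deleting repetitions, the permutations $u_\prec(F)$ therefore form an increasing path from $v$ to $w$. By \eqref{eq:pivot-chart}, $F$ lies in the chart of each of them.
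\end{proof}

\begin{proposition}\label{prop:crown-free}
If $[v,w]$ contains no 2-crown, then $R_{v,w}$ is a torus.
\end{proposition}

\begin{proof}
We use induction on $\ell(w)-\ell(v)$, and may assume $v<w$. By Lemma~\ref{lem:long}, the paths given by Lemma~\ref{lem:path} have no long edges. By Lemma~\ref{lem:first-step}, they all begin with the same cover relation $v\to u$. Hence $R_{v,w}\subset U_u$, and Lemma~\ref{lem:product} and Corollary~\ref{cor:open-torus} give
\[
R_{v,w}\cong R_{v,u}\times R_{u,w}\cong\C^\times\times R_{u,w}.
\]
The last factor is a torus by induction.
\end{proof}

\subsection{On the lattice property}

This subsection reproves results of Can and Saha \cite[Section 3]{CS} in the form we need. Conjugacy of maximal tori is used in a similar way in \cite[Lemma B.3]{GLL}.

For a projective variety $X$, the identity component $\Aut^\circ(X)$ of the automorphism group is an algebraic group, and torus actions on $X$ are given by homomorphisms to it \cite{MO}. Its maximal tori are conjugate, since they are the maximal tori of its largest connected affine subgroup \cite[6.4.1]{Springer}.

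\begin{lemma}\label{lem:stable}
Every torus action on $\oR_{v,w}$ is conjugate, by an automorphism of $\oR_{v,w}$, to one which commutes with $T$. A torus action which commutes with $T$ preserves every stratum $R_{x,y}\subset\oR_{v,w}$.
\end{lemma}

\begin{proof}
For the first claim, conjugate the image of the torus into a maximal torus of $\Aut^\circ(\oR_{v,w})$ which contains the image of $T$. For the second, a torus commuting with $T$ permutes the finitely many $T$-fixed points. Being connected, it fixes each of them. It therefore preserves both limits in (R3).
\end{proof}

\begin{proposition}\label{prop:lattice}
If $\oR_{v,w}$ is toric, then $[v,w]$ is a lattice.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable} we may assume that the torus preserves all strata. For $x\in[v,w]$ put $Y_x=\oR_{v,x}\cap U_v$, a closed irreducible subset of the affine space $U_v$. By (R2), Lemma~\ref{lem:product} and the inclusion $X_v\subset U_v$, we have
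\[
Y_x=\bigsqcup_{z\in[v,x]}R_{v,z}.
\]
So each $Y_x$ is stable. In particular $Y_w$, which is open in $\oR_{v,w}$, contains the dense orbit. For $x,y\in[v,w]$, Lemma~\ref{lem:intersect} shows that
\[
Y_x\cap Y_y=\bigcup_{z\in[v,x]\cap[v,y]}Y_z
\]
is irreducible, so it equals one of the $Y_z$. Then $[v,x]\cap[v,y]=[v,z]$, that is, $z$ is the meet of $x$ and $y$. A finite poset with meets and a greatest element is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Proposition~\ref{prop:crown-free}, Theorem~\ref{thm:extend} and Proposition~\ref{prop:lattice} give (c) $\Rightarrow$ (a) $\Rightarrow$ (b) $\Rightarrow$ (d).

If (d) holds, then $[x,y]\cap[x',y']$ is either empty or the interval $[x\vee x',y\wedge y']$. So $\Int[v,w]$ has meets and a greatest element, which gives (e).

If (e) holds, then every subinterval $[x,y]$ is a lattice, since $z\mapsto[x,z]$ identifies it with the interval from $[x,x]$ to $[x,y]$ in $\Int[v,w]$. The two atoms of $S_3$ have no join, so (c) follows.
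\end{proof}

\section{Faces of the moment polytope}\label{sec:polytope}

Let $R_{v,w}\cong\TT$ and consider the action constructed in the proof of Theorem~\ref{thm:extend}. After the Segre embedding, $\oR_{v,w}$ is the closure of the orbit of a point $c$ under a diagonal action on a projective space. Its \emph{moment polytope} is the convex hull of the weights of the nonzero coordinates of $c$. For any such orbit closure, the orbits correspond bijectively to the nonempty faces of the polytope, and the bijection matches dimensions and inclusions of closures \cite[Chapter 5, Proposition 1.9]{GKZ}.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Both $\TT$ and $T$ act diagonally on Pl\"ucker coordinates, so they commute, and each stratum $R_{x,y}$ is $\TT$-stable by Lemma~\ref{lem:stable}. A stratum is irreducible and has finitely many orbits, so one of them is dense. The stratum is also a torus, because condition (c) passes to subintervals. By Lemma~\ref{lem:onto} the dominant orbit map $\TT\to R_{x,y}$ is surjective. The statement about faces now follows from (R1) and (R2).
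\end{proof}

\section{Other Lie types}\label{sec:types}

The same method recovers the extension of Theorems~\ref{thm:extend} and~\ref{thm:classify} to the flag variety $G/B$ of any complex semisimple group, first proved in \cite{BGS}. Define $U_u=uN_-B/B$ as before, and use a regular antidominant cocharacter in (R3). Lemmas~\ref{lem:product} and~\ref{lem:stable}, Corollary~\ref{cor:open-torus} and Propositions~\ref{prop:charts} and~\ref{prop:lattice} hold with the same proofs. Two steps were specific to type $A$, and to replace them we quote three further results.

For Theorem~\ref{thm:extend}, we use that $X=\oR_{v,w}$ is normal \cite{Brion}. Embed $G/B$ by a regular dominant weight, and let $p_u$ be the extremal weight coordinates, so that $U_u=\{p_u\ne0\}$. The $p_u$ with $u\in[v,w]$ have no common zero on $X$. They define a morphism to projective space which is proper and affine, hence finite. So $\C[X\cap U_u]$ is the integral closure in $\C(X)$ of the algebra generated by the ratios $p_{u'}/p_u$, $u'\in[v,w]$. By Proposition~\ref{prop:charts}, these ratios are scalar multiples of characters of $\TT=R_{v,w}$, and $\C[X\cap U_u]$ is a translation-stable subalgebra of $\C[\TT]$. The action thus extends to every $X\cap U_u$. The extensions agree on a dense set, so they glue.

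For Proposition~\ref{prop:crown-free}, edges are now pairs $x<tx$ with $t$ a reflection, labeled by $t$, and an edge is long if it is not a cover relation. Choose a reduced word $s_{i_1}\cdots s_{i_L}$ for the longest element. Put $z_j=s_{i_1}\cdots s_{i_j}$, and order the reflections $t_j=z_jz_{j-1}^{-1}$ by their indices. For $F\in R_{v,w}$ define $y_j$ by $z_j^{-1}F\in X_{y_j}$, and put $u_j=z_jy_j$. Then $u_0=v$, $u_L=w$ and $F\in U_{u_j}$. For a simple reflection $s$ we have $sX_y\subset X_{sy}$ if $sy<y$, and $sX_y\subset X_{sy}\cup X_y$ otherwise. Hence either $u_j=u_{j-1}$ or $u_j=t_ju_{j-1}>u_{j-1}$, which proves Lemma~\ref{lem:path}. In place of Lemmas~\ref{lem:long} and~\ref{lem:first-step} we use two results of Dyer: an interval without 2-crowns has no long edges \cite[Proposition 3.3]{Dyer91} (see also \cite[Theorem 2.1]{GG}), and every interval has exactly one increasing maximal chain \cite[Proposition 4.3]{Dyer93}.

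\section{Examples}\label{sec:examples}

\begin{example}
Consider the 2-crown $[123,321]$. The variety $R_{123,321}$ consists of the flags given by the columns of
\[
\begin{pmatrix}1&0&0\\ p&1&0\\ q&r&1\end{pmatrix},\qquad q\ne0,\quad pr\ne q.
\]
For $p\ne0$, Lemma~\ref{lem:path} produces the path $123\to213\to231\to321$. For $p=0$ it produces the single long edge $123\to321$. The chart $U_{213}$ contains the flags of the first kind and none of the second, so Proposition~\ref{prop:charts} confirms that $R_{123,321}$ is not a torus.
\end{example}

\begin{example}
The interval $[1324,4231]$ is a Boolean lattice of rank four \cite[Section 5.1]{GKSB}. By the rule in the proof of Lemma~\ref{lem:first-step}, every flag in $R_{1324,4231}$ has the path
\[
1324\xrightarrow{(1,2)}2314\xrightarrow{(1,4)}2341\xrightarrow{(2,3)}3241\xrightarrow{(3,4)}4231.
\]
Each edge splits off a factor $\C^\times$. So $\oR_{1324,4231}$ is a toric fourfold, although the $T$-orbits in $\Fl(4)$ have dimension at most three.
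\end{example}

\end{document}
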